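\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\title{Higher matrix-tree theorems: cancellations and higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\CP}{\mathsf{C_{=}P}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\SP}{\mathsf{\#P}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{abstract}
We determine when the higher matrix-tree theorem for $k$-fold commutators of
reflections can be freed of cancellations. For even $k$ and any finite
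reflection group, a Hall-type condition describes the terms of the Pfaffian.
For every $k\ge2$, already in type $A_n$, the coefficients of the determinant
realize all mixed discriminants of symmetric integer matrices, up to sign and
powers of $2$, and deciding that a hypergraph is absent from it is
$\CP$-complete. We also extend the theorem to all orders and obtain a
Masbaum--Vaintrob formula in every genus.
\end{abstract}

\maketitle

\section*{Introduction}

Kirchhoff's theorem \cite{K} expands over trees the determinant of a weighted
sum of the operators $1-s$, where $s$ is a transposition. Masbaum and Vaintrob
\cite{MV} found its counterpart for commutators of two transpositions, with a
Pfaffian and $3$-trees. In both theorems every monomial is written once, and
its graph or hypergraph shows whether it is present. Burman, Ploskonosov and
Trofimova \cite{BPT} took the weighted sum $P^{(k)}$ of $k$-fold nested
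commutators of arbitrary reflections and expressed $\det P^{(k)}$ as a sum over
systems of paths. This was later extended to characteristic polynomials
\cite{B,BPT2}; see \cite{CD} for applications. For $k\ge2$ these formulas have
many terms per monomial, and the terms may cancel. Burman and Kulishov
\cite{BK} collected like terms for $k=3$ in type $A_n$. They asked how the
resulting coefficients are related to the geometry of the underlying
$4$-graph, and proposed to extend to hypergraphs the Burman--Zvonkine theory
\cite{BZ} of one-faced embeddings \cite[\S\S4.2.1, 4.2.3]{BK}.

We treat both questions for all $k$. There are three main results.
\begin{enumerate}
\item For even $k$ the Pfaffian of $P^{(k)}$ has one term per monomial, and for
every finite reflection group we find exactly which configurations occur in it
(Theorem \ref{Th:Support}). In type $A_n$, a hypergraph with $n/2$ edges of
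size at most $k+1$ occurs if and only if any $r\ge1$ of its edges cover at
least $2r+1$ vertices.
\item The determinant and the Pfaffian are the leading terms of identities
valid to all orders, for any Lie polynomial in the elements $1-s$ (Theorem
\ref{Th:Orders}). In type $A_n$ the coefficients become signed counts of
one-faced surfaces, and the Masbaum--Vaintrob theorem becomes the genus zero
part of a product formula (Theorem \ref{Th:Genus}).
\item For no $k\ge2$ can the signs be removed from the determinant. Any mixed
discriminant of symmetric integer matrices is, up to sign and a power of $2$,
a coefficient of $\det P^{(k)}$ in type $A_n$ (Theorem \ref{Th:Univ}). Hence
there is no cancellation-free expansion, and no efficiently verifiable
description of the hypergraphs that occur, unless the polynomial hierarchy
collapses. With no such assumption, these hypergraphs have no monadic
second-order description. For odd $k\ge3$ the determinant is irreducible, so no
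factor of it can play the role of the Pfaffian.
\end{enumerate}
In Section \ref{Sec:BD} we also give the $B_n$ and $D_n$ version of the
Masbaum--Vaintrob theorem, which was left unstated in \cite{BPT}.

The expansions are always in the weights of the commutators. A linear
substitution reduces type $A_n$ to $k=1$ or $k=2$ (cf.\ \cite{MV2}), but the
cancellations return when the brackets are opened. The mechanism behind (2) is
due to Burman and Zvonkine \cite{BZ}; the new point there is the Pfaffian
identity. As for (3), hardness was known for mixed discriminants of
unrestricted rank $2$ matrices \cite{G}, and for the fermionant \cite{dR}, which
at parameter $2$ is a case of the shuffle determinant of \cite{BK}. Here the
matrices must be commutators of transpositions, and only their supports may be
prescribed. The use of $\CP$-completeness to exclude a combinatorial formula
follows Ikenmeyer, Pak and Panova \cite{IPP}.

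\section{General results}\label{Sec:General}

Let $V$ be an oriented Euclidean space of dimension $n$. Fix pairwise
non-proportional vectors $\alpha_1,\dots,\alpha_N$ with $(\alpha_i,\alpha_i)=2$,
and call $\pm\alpha_i$ the roots. Write $ab^T$ for the operator
$v\mapsto(b,v)a$, and put
\[
\pr{a,b}_\pm=ab^T\pm ba^T .
\]
We identify $\pr{a,b}_-$ with the bivector $a\wedge b$. The reflections
$s_i=1-\alpha_i\alpha_i^T$ generate a group $G$; put $\kappa_i=1-s_i\in\R[G]$.
For $x\in\R[G]$ let $[g]x$ be the coefficient of $g$ in $x$, and let the capital
letter $X$ denote the action of $x$ on $V$.

For a \emph{word} $I=(i_1,\dots,i_k)$ put
\[
x_I=[\kappa_{i_k},[\dots,[\kappa_{i_2},\kappa_{i_1}]\dots]],\qquad
P^{(k)}=\sum_{|I|=k}w_IX_I ,
\]
where the weights $w_I$ are independent variables. Up to sign, $P^{(k)}$ is the
operator of \cite{BPT}. Throughout, $\eta=(-1)^{k-1}$, so that $X_I^T=\eta X_I$.

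\begin{lemma}\label{Lm:Rank2}
Let $k\ge2$ and $I=(J,i)$. Then $X_I=\pr{a_I,b_I}_\eta$, where $a_I=\alpha_i$ and
$b_I=X_J^T\alpha_i$.
\end{lemma}

\begin{proof}
We have $X_I=\alpha_i\alpha_i^TX_J-X_J\alpha_i\alpha_i^T$ and $X_J=-\eta X_J^T$.
\end{proof}

The \emph{mixed discriminant} $D(Y_1,\dots,Y_n)$ is the coefficient of
$t_1\cdots t_n$ in $\det\sum t_sY_s$. It is symmetric and multilinear, and
$D(Y,\dots,Y)=n!\det Y$.

\begin{proposition}\label{Pp:Collect}
Let $k\ge2$.

\textup{(a)} One has
$\det P^{(k)}=\frac1{n!}\sum_{I_1,\dots,I_n} w_{I_1}\cdots w_{I_n}
D(X_{I_1},\dots,X_{I_n})$ and
\[
D(X_{I_1},\dots,X_{I_n})=\sum_{S\subseteq\{1,\dots,n\}}\eta^{|S|}
\vol(c^S)\vol(c^{\bar S}),
\]
where $\bar S$ is the complement of $S$, and the $s$-th vector of $c^S$ is
$b_{I_s}$ if $s\in S$ and $a_{I_s}$ otherwise.

\textup{(b)} Let $k$ be even, and put
\[
\omega_r=\sum_{\{I_1,\dots,I_r\}}w_{I_1}\cdots w_{I_r}\,
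a_{I_1}\wedge b_{I_1}\wedge\dots\wedge a_{I_r}\wedge b_{I_r},
\]
the sum being over sets of $r$ words. Then
$\det(t+P^{(k)})=\sum_r(\omega_r,\omega_r)t^{n-2r}$. If $n=2m$, then $\omega_m$
is $\Pf P^{(k)}$ times the unit $n$-vector.
\end{proposition}

\begin{proof}
Part (a) follows from multilinearity and the identity
\[
D(a_1b_1^T,\dots,a_nb_n^T)=\vol(a_1,\dots,a_n)\vol(b_1,\dots,b_n).
\]
The bivectors $a_I\wedge b_I$ commute and have square zero, so
$\omega_r=(P^{(k)})^{\wedge r}/r!$. Its coordinates in an orthonormal basis are
the Pfaffians of the principal $2r\times2r$ submatrices of $P^{(k)}$. This gives
(b).
\end{proof}

The sum in (a) is the shuffle determinant of \cite{BK} when $\eta=1$. The
expansion in (b) is that of Lov\'asz \cite{L} for matroid parity, which was
applied to the Masbaum--Vaintrob theorem in \cite{MO}. We now find which terms
survive in it.

Let $U_I$ be the span of the roots used in $I$. A family of subspaces
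$U_1,\dots,U_r$ (repetitions allowed) \emph{occurs} in a polynomial in the
weights if some monomial $w_{I_1}\cdots w_{I_r}$ with $U_{I_s}=U_s$ has a nonzero
coefficient. A subspace $U$ is \emph{connected} if it is spanned by roots and
the roots in $U$ cannot be split into two nonempty mutually orthogonal sets.

\begin{theorem}\label{Th:Support}
Let $s_1,\dots,s_N$ be all the reflections of a finite reflection group, and let
$k$ be even. A family $U_1,\dots,U_r$ occurs in $\omega_r$ if and only if every
$U_s$ is connected of dimension at most $k$, and
\begin{equation}\label{Eq:Rado}
\dim\sum_{s\in S}U_s\ge2|S|\qquad\text{for all }S\subseteq\{1,\dots,r\}.
\end{equation}
In particular, for $r=n/2$ this describes the families occurring in
$\Pf P^{(k)}$.
\end{theorem}

\begin{proof}
If $X_I\ne0$, then by Lemma \ref{Lm:Rank2} each root of $I$ after the first is
non-orthogonal to an earlier one. Hence $U_I$ is connected. Since
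$a_I,b_I\in U_I$, the conditions are necessary.

Let $U$ be connected, with $2\le\dim U\le k$. We claim that the $X_I$ with
$|I|=k$ and $U_I=U$ span $\Lambda^2U$. The reflections in the roots of $U$
generate a finite reflection group $G_U$ acting irreducibly on $U$. By
Steinberg's theorem \cite[\S5.1]{GP}, all the exterior powers of such a
representation are irreducible. The span in question is $G_U$-invariant, so it
is enough to find one nonzero $X_I$.

Start with a one-letter word. Suppose that $X_J\ne0$ and $U_J\subsetneq U$. As
$U$ is connected, it has a root $\beta\notin U_J$ not orthogonal to $U_J$. As
$U_J$ is connected, the $G_{U_J}$-orbit of $\beta$ projects onto a spanning set
of $U_J$. Moving $\beta$ within this orbit, we get $X_J^T\beta\ne0$. This vector
lies in $U_J$ and $\beta$ does not, so appending $\beta$ to $J$ gives a nonzero
commutator. In this way we reach a word of length $\dim U$ which spans $U$ and
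has a nonzero commutator. Now repeat its last letter $i$ until the length is
$k$. The map $Y\mapsto[\alpha_i\alpha_i^T,Y]$ is diagonalizable, hence injective
on its image, so the commutator stays nonzero. The claim is proved.

Rado's theorem \cite{R} says that a family of subspaces has linearly independent
representatives if any $j$ of them span a space of dimension at least $j$. Apply
it to $U_1,U_1,\dots,U_r,U_r$. Then \eqref{Eq:Rado} shows that the wedge product
is not identically zero on $\Lambda^2U_1\times\dots\times\Lambda^2U_r$. By the
claim, $X_{I_1}\wedge\dots\wedge X_{I_r}\ne0$ for some words with $U_{I_s}=U_s$.
These words are distinct, because $X_I\wedge X_I=0$.
\end{proof}

We return to arbitrary reflections. Let $\g\subset\R[G]$ be the Lie algebra
generated by the $\kappa_i$.

\begin{theorem}\label{Th:Orders}
For $x_1,\dots,x_r\in\g$ consider the formal series
$\mu=e^{t_1x_1}\cdots e^{t_rx_r}$ and $M=e^{t_1X_1}\cdots e^{t_rX_r}$. Let $F$ be
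a polynomial on $\End(V)$ which is affine on every line whose direction has rank
$1$. Then
\begin{equation}\label{Eq:Orders}
\sum_{g\in G}F(g)\,[g]\mu=F(M).
\end{equation}
This applies to every minor of $\lambda-M$, where $\lambda$ is a scalar, and to
the Pfaffian of every principal submatrix of $M-M^T$ of even size.
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the space of all polynomials with this property and of degree
at most $\deg F$. The formula $(R_gf)(A)=f(Ag)$ defines a representation of
$GL(V)$ on $\mathcal F$. Let $Y\mapsto\partial_Y$ be its differential, and extend
$R$ linearly to $\R[G]$. The operator $K_i=\alpha_i\alpha_i^T$ has rank $1$, so
\[
f(As_i)=f(A-AK_i)=f(A)-(\partial_{K_i}f)(A)\qquad(f\in\mathcal F).
\]
Thus the Lie homomorphisms $x\mapsto R_x$ and $x\mapsto\partial_X$ agree on the
$\kappa_i$, and therefore on $\g$. Exponentiating, we get $R_\mu=R_M$. Apply both
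sides to $F$ and evaluate at the identity.

Minors are affine in directions of rank $1$. Adding $\tau ab^T$ to $M$ adds
$\tau\,a\wedge b$ to $M-M^T$. Since $(a\wedge b)^{\wedge2}=0$, the Pfaffians are
affine in $\tau$ as well.
\end{proof}

Both $M-1$ and, for skew-symmetric $X_s$, the series $(M-M^T)/2$ begin with
$\sum t_sX_s$. Taking the coefficient of $t_1\cdots t_r$ we obtain the following.

\begin{corollary}\label{Cr:Leading}
For $x_1,\dots,x_n\in\g$,
\[
D(X_1,\dots,X_n)=\sum_g\det(g-1)\,[g](x_1\cdots x_n).
\]
If $n=2m$ and $X_1,\dots,X_m$ are skew-symmetric, then the coefficient of
$t_1\cdots t_m$ in $\Pf\sum_{s\le m} t_sX_s$ is
$2^{-m}\sum_g\Pf(g-g^{-1})\,[g](x_1\cdots x_m)$.
\end{corollary}

\section{Type $A_n$}\label{Sec:A}

Let $f_0,\dots,f_n$ be the standard basis of $\R^{n+1}$. The roots are
$f_i-f_j$, the group $G$ permutes the vertices $0,\dots,n$, and $V$ is the
hyperplane spanned by the roots. We write $\det_0$, $\Pf_0$ and $D_0$ when row
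and column $0$ of the matrices are deleted. Forgetting coordinate $0$ divides
volumes in $V$ by $\sqrt{n+1}$. So for linear combinations of operators $ab^T$
with $a,b\in V$, the determinant on $V$ is $(n+1)\det_0$, and in the
skew-symmetric case the Pfaffian is $\pm\sqrt{n+1}\,\Pf_0$.

The \emph{support} of a word is the set of vertices used by its roots. The
supports of $I_1,\dots,I_r$ are the edges of the \emph{hypergraph} of the
monomial $w_{I_1}\cdots w_{I_r}$. A hypergraph \emph{occurs} in a polynomial if
one of its monomials has a nonzero coefficient. If $X_I\ne0$, then each root of
$I$ after the first brings at most one new vertex, so the support has at most
$k+1$ vertices. A \emph{$(k+1)$-graph} is a hypergraph all of whose edges have
this largest size.

\begin{lemma}\label{Lm:Full}
Let $e$ be a set of $k+1$ vertices. Up to sign, the nonzero operators $X_I$ with
$|I|=k$ and support $e$ are exactly
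\begin{itemize}
\item $\pr{f_j-f_i,f_l-f_i}_-$, if $k=2$ and $e=\{i,j,l\}$;
\item all $\pr{f_i-f_j,f_l-f_h}_\eta$ with distinct $i,j,l,h\in e$, if $k\ge3$.
\end{itemize}
\end{lemma}

\begin{proof}
Use induction on $k$. Each root after the first must bring exactly one new
vertex. Let $J$ be $I$ without its last letter. Then $a_I=\pm(f_u-f_v)$, where
$v$ is in the support of $J$ and $u$ is not, and $b_I=\pm X_Jf_v$. For $k=2$ the
vector $b_I$ is, up to sign, the first root. For $k=3$ it is the side opposite to
$v$ in the triangle of $J$. For $k>3$ the operator $X_J$ is given by two roots
with no common vertex. If $v$ belongs to one of them, then $b_I$ is the other up
to sign, and otherwise $b_I=0$. So every nonzero $X_I$ has the stated form, and
nonzero ones exist. Permuting $e$ gives all of them.
\end{proof}

\subsection{Even $k$: the hypergraphs in the Pfaffian}

\begin{theorem}\label{Th:Even}
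Let $k$ be even and $n=2m$. A hypergraph with $m$ edges, each of size at most
$k+1$, occurs in $\Pf_0P^{(k)}$ if and only if any $r\ge1$ of its edges cover at
least $2r+1$ vertices. For a $(k+1)$-graph, the coefficient of
$w_{I_1}\cdots w_{I_m}$ is $\pm1$ if the $2m$ vectors $a_{I_s},b_{I_s}$ are the
edges of a tree, and is $0$ otherwise.
\end{theorem}

\begin{proof}
The connected subspaces are the spaces $U_e$ spanned by $f_i-f_j$ with
$i,j\in e$. For a connected family of edges, $\dim\sum U_e$ is the number of
covered vertices minus one, and this dimension is additive over connected
components. So \eqref{Eq:Rado} is equivalent to the covering condition. By the
proof of Lemma \ref{Lm:Full}, in a $(k+1)$-graph the vectors $a_{I_s},b_{I_s}$
are roots unless $X_{I_s}=0$. Now use Proposition \ref{Pp:Collect}(b): with
coordinate $0$ deleted, $n$ roots have determinant $\pm1$ if they form a tree and
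$0$ otherwise.
\end{proof}

For $k=2$ the covering condition defines the $3$-trees.

\subsection{Any $k$: formulas in every genus}

Let $\mathcal C$ be the set of cyclic permutations $g=(0\,v_1\dots v_n)$. Let
$\delta(g)$ be the sign of the permutation $v_1,\dots,v_n$; for even $n$ this is
the sign used in \cite{MV}.

\begin{theorem}\label{Th:Genus}
Let $\mu$ and $M$ be as in Theorem \ref{Th:Orders}, with operators acting on
$\R^{n+1}$. Then
\begin{equation}\label{Eq:Genus}
\sum_{g\in\mathcal C}[g]\mu={\det}_0(1-M),\qquad
\sum_{g\in\mathcal C}\delta(g)\,[g]\mu=\Pf_0(M^T-M),
\end{equation}
where $n=2m$ in the second formula. In particular, let $x\in\g$ have a
skew-symmetric matrix $X$ with eigenvalues
$0,\pm\lambda_1\sqrt{-1},\dots,\pm\lambda_m\sqrt{-1}$. Then
\begin{equation}\label{Eq:Sine}
\sum_{g\in\mathcal C}\delta(g)\,[g]e^{tx}
=\Pf_0(X^T)\prod_{j=1}^m\frac{2\sin t\lambda_j}{\lambda_j}.
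\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem \ref{Th:Orders} in $\R^{n+1}$. If $g\notin\mathcal C$, then $g$ has
a cycle avoiding $0$. The indicator vector of this cycle is killed by $1-g$ and
by $g^T-g$, so $\det_0(1-g)=\Pf_0(g^T-g)=0$. If $g=(0\,v_1\dots v_n)$, then after
deleting row and column $0$ the matrix $g$ is nilpotent, and $g^T-g$ becomes
$\sum_{i<n}f_{v_i}\wedge f_{v_{i+1}}$. A path with an even number of vertices has
one perfect matching. Hence $\det_0(1-g)=1$ and $\Pf_0(g^T-g)=\delta(g)$, which
proves \eqref{Eq:Genus}.

For \eqref{Eq:Sine}, split $V$ into orthogonal planes on which $X^T=\lambda_j\rho$,
where $\rho$ is a rotation by a right angle. On such a plane
$e^{tX^T}-e^{tX}=2\sin(t\lambda_j)\rho$.
\end{proof}

For $\mu=e^{tx}$ with $x$ linear in the $\kappa_i$, the first formula in
\eqref{Eq:Genus} is the theorem of \cite{BZ}. To see the meaning of the second,
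take $x=\sum w_cc$, where $c$ runs over all $3$-cycles and $w_{c^{-1}}=-w_c$. Then
\eqref{Eq:Sine} counts factorizations of long cycles into any number of
$3$-cycles, with weights and with the sign $\delta$. Its lowest term, at $t^m$,
is the Masbaum--Vaintrob theorem.

As in Corollary \ref{Cr:Leading}, formulas \eqref{Eq:Genus} give
\begin{equation}\label{Eq:Faces}
\begin{aligned}
D_0(X_{I_1},\dots,X_{I_n})
 &=(-1)^n\sum_{g\in\mathcal C}[g](x_{I_1}\cdots x_{I_n}),\\
[w_{I_1}\cdots w_{I_m}]\Pf_0P^{(k)}
 &=(-2)^{-m}\sum_{g\in\mathcal C}\delta(g)\,[g](x_{I_1}\cdots x_{I_m})
 \qquad(k\text{ even}).
\end{aligned}
\end{equation}
These sums are geometric. If $k\ge2$ and the roots of $I$ form a tree, then $x_I$
is a signed sum of $2^{k-1}$ cyclic orders on the support of $I$. Choose one of
them for each edge of a $(k+1)$-graph, and order the edges at every vertex by
their numbers. This thickens the incidence graph to an oriented surface, whose
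boundary components are the cycles of the product. So \eqref{Eq:Faces} counts,
with signs, the thickenings with connected boundary. (The first line is the rule
for the Alexander--Conway weight system, cf.\ \cite{MV2}.) With $r$ edges the
Euler characteristic is $n+1-rk$. The genus is therefore $n(k-1)/2$ for the
determinant and $n(k-2)/4$ for the Pfaffian. It vanishes exactly in the theorems
of Kirchhoff and of Masbaum and Vaintrob.

\begin{remark}
It is conjectured in \cite[\S2.1]{BK} that $\g$ contains every $x$ which acts on
the exterior algebra of $\R^{n+1}$ as a derivation. This fails for $n\ge3$
(compare the description of $\g$ in \cite{M}). The central idempotent of a
non-hook partition acts on the exterior algebra by zero. But an element of $\g$
is $\sum c_i\kappa_i$ plus commutators. If its trace on $\R^{n+1}$ vanishes, then
$\sum c_i=0$, and its trace vanishes in every representation.
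\end{remark}

\subsection{$k\ge2$: cancellations in the determinant}

\begin{theorem}\label{Th:Univ}
Fix $k\ge2$. Let $Y_1,\dots,Y_p$ be symmetric integer $p\times p$ matrices, and
let $\Delta=D(Y_1,\dots,Y_p)$. There is a $(k+1)$-graph $\Gamma$ with $n$ distinct
edges on the vertices $0,\dots,n$ such that, in $\det_0P^{(k)}$,
\begin{itemize}
\item every monomial with hypergraph $\Gamma$ has coefficient in $\Delta\Z$;
\item one such monomial has coefficient $\pm2^a\Delta$, where $a\ge0$.
\end{itemize}
In particular, $\Gamma$ occurs if and only if $\Delta\ne0$. The hypergraph, the
monomial and $a$ can be found in time polynomial in $p$ and in the largest
absolute value of an entry.
\end{theorem}

We use Grassmann variables, as \cite{A} does for other matrix-tree theorems.
Deleting row and column $0$ amounts to putting $f_0=0$, so from now on the roots
are $f_i-f_j$ with $f_0=0$. Let $E$ have basis $f_1,\dots,f_p$, and let
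$a\mapsto\bar a$ identify it with a second copy $\bar E$. Identify the matrix
$ab^T$ with the element $\bar ab$ of the exterior algebra of $E\oplus\bar E$. All
products below are taken in this algebra, where such elements commute. Put
$q(a)=\bar aa$ and $\pr{a,b}=\pr{a,b}_+$, so that $\pr{a,a}=2q(a)$. For any $p$
matrices,
\begin{equation}\label{Eq:Berezin}
Y_1\cdots Y_p=D(Y_1,\dots,Y_p)\,q(f_1)\cdots q(f_p),
\end{equation}
as one checks on matrices of rank $1$.

For a basis vector $z$, let $\int\cdots dz$ extract the coefficient of $q(z)$.
Since $q(a)$ annihilates $a$ and $\bar a$, we have
$\int q(z-a)Q(z)\,dz=Q(a)$ whenever $a$ does not involve $z$. Opening the
brackets gives, for either choice of sign,
\begin{equation}\label{Eq:Contract}
\pr{c,a}_\pm\pr{c,b}_\pm=\mp q(c)\pr{a,b}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Th:Univ}]
Call the coefficient $D$ in \eqref{Eq:Berezin} the \emph{value} of the product.
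Suppose that one of its factors $Q$ satisfies
$\lambda Q=\int Q_0\cdots Q_d\,dz_1\cdots dz_d$, where $z_1,\dots,z_d$ are new
basis vectors. Replace $Q$ by $Q_0,\dots,Q_d$. The numbers of factors and of basis
vectors remain equal, and the value is multiplied by $\lambda$. Steps 1--5 are
replacements of this kind, with $\lambda$ a power of $2$ up to sign. New basis
vectors are counted among the $f_i$ afterwards.

\smallskip\noindent\emph{Step 1.}
Write each given matrix as $Y=\sum_{j=1}^d\varepsilon_jq(v_j)$, where the $v_j$
are roots, $\varepsilon_j=\pm1$ and $d\ge2$. This can be done with polynomially
many terms, since $\pr{f_i,f_j}=q(f_i)+q(f_j)-q(f_i-f_j)$. With $z_0=z_d=0$,
\[
Y=\int\prod_{j=1}^d\bigl(q(z_j-z_{j-1})+\varepsilon_jq(v_j)\bigr)\,
dz_1\cdots dz_{d-1}.
\]
Indeed, the roots $z_j-z_{j-1}$ form a cycle. So the product of all $d$ elements
$q(z_j-z_{j-1})$ is zero, the product of any $d-1$ has integral $1$, and shorter
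products have integral $0$. Every factor is now $q(\alpha)\pm q(\beta)$ with roots
$\alpha,\beta$.

\smallskip\noindent\emph{Step 2.}
Use the identities
\begin{gather*}
q(\alpha)+q(\beta)=\int\bigl(q(\alpha)-q(z)\bigr)\bigl(q(z)-q(\beta)\bigr)\,dz,\\
2\bigl(q(\alpha)-q(\beta)\bigr)=\pr{\alpha+\beta,\alpha-\beta}.
\end{gather*}
Every factor becomes $\pr{b,c}$, with both arguments of the form
$f_i+f_j-f_l-f_h$ (indices may coincide).

\smallskip\noindent\emph{Step 3.}
Take new vectors $y,z$, and put $u=f_i+f_j-2y$ and $v=z+f_l-2y$. Integrating over
$z$ and then over $y$, and using $q(u)=4q\bigl(y-\frac12(f_i+f_j)\bigr)$, we get
\[
16\pr{f_i+f_j-f_l-f_h,\,c}=\int\pr{u,u}\pr{v,v}\pr{z-f_h,\,c}\,dz\,dy .
\]
Apply this to both arguments of every factor from Step 2. Every argument is now a
root or a vector $f_i+f_j-2f_l$.

\smallskip\noindent\emph{Step 4.}
For any $c$ not involving $z$,
\[
\pr{f_i+f_j-2f_l,\,c}=\int\pr{z-f_i,z-f_j}\pr{z-f_l,\,c}\,dz .
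\]
To check this, put $\zeta=z-f_l$, $u=f_i-f_l$ and $v=f_j-f_l$. By
\eqref{Eq:Contract} the integrand is
\[
\bigl(2q(\zeta)-\pr{\zeta,u+v}+\pr{u,v}\bigr)\pr{\zeta,c}
=q(\zeta)\pr{u+v,c}+\pr{u,v}\pr{\zeta,c},
\]
and the last term has integral $0$. After at most two such replacements per
factor, all arguments are roots.

\smallskip\noindent\emph{Step 5.}
For roots $\alpha=f_j-f_i$ and $\beta=f_h-f_l$, formula \eqref{Eq:Contract} gives
\[
\mp\pr{\alpha,\beta}=\int\pr{z-f_i,\alpha}_\pm\pr{z-f_l,\beta}_\pm\,dz .
\]
Apply this to all factors with the subscript $+$. The two roots of each factor
are then non-proportional. Apply it to all factors once more, with the subscript
$\eta$. Every factor now has the form
\begin{equation}\label{Eq:Cherry}
\pr{f_j-f_i,\,f_l-f_i}_\eta,\qquad i,j,l\text{ distinct}.
\end{equation}
The triples $\{i,j,l\}$ are pairwise distinct. Indeed, each contains exactly one
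vertex $z$ from the last pass, and the two triples containing $z$ differ because
$\alpha\ne\pm\beta$.

The resulting product has some number $p'$ of factors, vertices $0,\dots,p'$, and
value $\Delta'=\pm2^{a'}\Delta$. If $k=2$, take the triples as the edges of
$\Gamma$. By Lemma \ref{Lm:Full} and Proposition \ref{Pp:Collect}(a), we are done.

\smallskip\noindent\emph{Step 6.}
Let $k\ge3$. An edge now supports several operators, and we must force the right
one. Enlarge each vertex $v$, including $0$, to a cluster
\[
C_v=\{v\}\cup\{(v,j):j\in\Z/4k\}.
\]
Give $\Gamma$ the $4k$ \emph{inner} edges $\{v,(v,j),\dots,(v,j+k-1)\}$ in each
cluster. For each factor \eqref{Eq:Cherry} add an \emph{outer} edge, consisting of
$j$, $l$ and $k-1$ vertices of $C_i$. All the edges are distinct, and their number
$4k(p'+1)+p'$ is one less than the number of vertices.

Choose a word with a nonzero operator on each edge. The coefficient of the
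resulting monomial is the value of the product of these operators. Fix $v$ and put
$y_j=f_{(v,j)}-f_v$; replacing the $f_{(v,j)}$ by the $y_j$ is a unimodular change
of basis. The inner factors of $C_v$ involve only the $4k$ vectors $y_j$, so their
product is $\gamma_v\prod_jq(y_j)$ with $\gamma_v\in\Z$. In the presence of this
product we may replace $f_{(v,j)}$ by $f_v$ in all other factors. Do this for every
$v$.

By Lemma \ref{Lm:Full}, an outer factor is $\pm\pr{\alpha,\beta}_\eta$, where the
roots $\alpha,\beta$ have no common vertex. If one of them lies inside $C_i$, the
factor becomes zero. Otherwise they join $j$ and $l$ to $C_i$, and the factor
becomes \eqref{Eq:Cherry} up to sign. The second case can be chosen, since
$k-1\ge2$. So every coefficient is $0$ or $\pm\Delta'\prod_v\gamma_v$.

It remains to achieve $\gamma_v=\pm2$. By Lemma \ref{Lm:Full} we may take the inner
factors to be $\pm\pr{y_j,y_{j+1}-y_{j+2}}_\eta$. Expand their second arguments. A
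term $\prod_j\pr{y_j,y_{\pi(j)}}_\eta$, with $\pi(j)\in\{j+1,j+2\}$, vanishes
unless $\pi$ is a permutation. Then $\pi(j)=j+2$ forces $\pi(j+1)=j+3$, so $\pi$
is the shift by $1$ or by $2$. A cycle of $\pi$ of length $\ell\ge3$ contributes
$(-1)^{\ell-1}(1+\eta^\ell)$, one term for each direction, and this is $-2$ for
even $\ell$. The first shift has one cycle of length $4k$. The second has two
cycles of length $2k$ and carries the sign $(-1)^{4k}=1$. Hence
$\pm\gamma_v=-2+4=2$.

Steps 2--6 enlarge the size by a factor depending only on $k$, which gives the
time bound.
\end{proof}

Recall that $\SP$ consists of the functions counting objects of polynomial size
that can be recognized in polynomial time. The class $\CP$ consists of the
problems of deciding whether two such functions are equal at a given input. We call
an expansion \emph{cancellation-free} if it presents the absolute value of the
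coefficient as a $\SP$ function of the monomial. Kirchhoff's theorem and the
formula in Theorem \ref{Th:Even} are of this kind.

\begin{corollary}\label{Cr:Hard}
For each $k\ge2$, it is $\CP$-complete to decide that a $(k+1)$-graph does not
occur in $\det_0P^{(k)}$. If this problem lies in the polynomial hierarchy $\PH$,
then $\PH$ collapses. If $\det_0P^{(k)}$ has a cancellation-free expansion, then
$\PH=\Sigma_2^{\mathsf p}$.
\end{corollary}

\begin{proof}
Differences of $\SP$ functions are closed under products and under uniform sums of
exponentially many terms \cite{FFK}. So $\sum D_0(X_{I_1},\dots,X_{I_n})^2$, taken
over all words with the given supports, is such a difference. Thus the problem lies
in $\CP$.

By the parsimonious Cook--Levin reduction, it is $\CP$-hard to decide whether two
CNF formulas have equally many satisfying assignments. Valiant \cite{V} turns a
formula with $\nu$ satisfying assignments, in polynomial time, into a matrix with
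entries in $\{-1,0,1,2,3\}$ and permanent $4^h\nu$, with $h$ known. Adding diagonal
entries $1$ and $4$, we make the two matrices have the same $h$ and the same size
$d\ge2$. Change the sign of a row in one of them. The question becomes whether
$\per A+\per A'=0$.

Put $L_i=\sum_jA_{ij}q(f_j)$, so that $L_1\cdots L_d$ has value $\per A$, and
define $L_i'$ likewise. Take new vectors $u_i,y_i,z_i$ for $i\in\Z/d$, and put
$B_i=q(u_i)-q(y_i)$. Since $B_i^2=-2q(u_i)q(y_i)$,
\begin{multline*}
\int\bigl(q(z_i)+q(u_{i+1})+B_i\bigr)\bigl(q(z_i)+q(u_{i+1})-B_i\bigr)
\bigl(q(z_i)+L_i'\bigr)\bigl(q(y_i)+L_i\bigr)\,dz_i\,dy_i\\
=2\bigl(q(u_i)L_i+q(u_{i+1})L_i'\bigr).
\end{multline*}
Multiply over $i$ and integrate over all $u_i$. Each $q(u_i)$ must be used once, so
we must take all the first terms or all the second terms. Thus these $4d$ diagonal
matrices of size $4d$, whose entries are bounded, have mixed discriminant
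$2^d(\per A+\per A')$. Theorem \ref{Th:Univ} completes the reduction.

Toda's theorem \cite{T} states that $\PH\subseteq\mathsf P^{\SP}$. Guessing and
checking the oracle answers gives $\PH\subseteq\mathsf{NP}^{\CP}$, which proves the
second assertion. A cancellation-free expansion puts occurrence in $\mathsf{NP}$,
and then $\PH\subseteq\mathsf{NP}^{\mathsf{NP}}$.
\end{proof}

Some complexity assumption is needed here: if all $\SP$ functions were computable in
polynomial time, then so would be the coefficients. The next statement is
unconditional. It concerns counting monadic second-order sentences about the
incidence graph. These may quantify over sets of vertices and edges and count modulo
fixed integers. They express, for example, connectivity, planarity, being a
$3$-tree, and being a union of two spanning $3$-trees.

\begin{corollary}\label{Cr:MSO}
For $k\ge2$, no such sentence selects, among the $(k+1)$-graphs with $n$ edges and
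$n+1$ vertices, exactly those occurring in $\det_0P^{(k)}$ for all $n$.
\end{corollary}

\begin{proof}
Run the construction for the $1\times1$ matrix $(u-v)$, written in Step 1 as $u$
terms $q(f_1)$ followed by $v$ terms $-q(f_1)$. The first $u$ factors and the last
$v$ factors share only the vertices $0$, $1$ and $z_u$. Steps 2--5 treat each factor
separately. So $\Gamma$ is glued from a part $\Gamma_u$ depending only on $u$ and a
part $\Gamma_v'$ depending only on $v$, along three vertices or three clusters. It
occurs if and only if $u\ne v$.

By Courcelle's theorem \cite{C}, for a fixed sentence the graphs with a fixed number
of marked vertices fall into finitely many classes, such that the truth of the
sentence after gluing along the marked vertices depends only on the classes. Take
$u\ne v$ with $\Gamma_u$ and $\Gamma_v$ in one class. The sentence does not
distinguish $\Gamma_u\cup\Gamma_v'$, which occurs, from $\Gamma_v\cup\Gamma_v'$,
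which does not.
\end{proof}

For even $k$ one escapes these cancellations by passing to the Pfaffian. For odd $k$
there is no factor to pass to.

\begin{proposition}\label{Pp:Irred}
For odd $k\ge3$ and $n\ge3$, the polynomial $\det_0P^{(k)}$ is irreducible over
$\mathbb C$.
\end{proposition}

\begin{proof}
Write $\kappa_s=1-s$. For transpositions $s,s'$ with one common vertex,
\[
(\operatorname{ad}\kappa_s)^{k-1}\kappa_{s'}=2^{k-2}(\kappa_{s'}-\kappa_{ss's}).
\]
The operators $1-s$ form a basis of the symmetric operators on $V$, and all have
trace $2$. So the $X_I$ span the space of traceless symmetric operators, and it
suffices to prove that $\det$ is irreducible on its complexification.

The group $SO_n(\mathbb C)$ is connected and has no nontrivial characters, so it
fixes each irreducible factor. The restriction of a factor to diagonal matrices is
therefore invariant under permutations. It is a nonconstant divisor of
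$\xi_1\cdots\xi_n$ on the hyperplane $\sum\xi_i=0$. For $n\ge3$ the $\xi_i$ are
pairwise non-proportional there. So the restriction is divisible by all of them,
and the factor has degree $n$.
\end{proof}

\section{Types $B_n$ and $D_n$}\label{Sec:BD}

Now $V=\R^n$. The roots of $D_n$ are $\pm f_i\pm f_j$, and $B_n$ has in addition
$\pm\sqrt2f_i$. Theorem \ref{Th:Support} applies for all even $k$. For $k=2$ we make
the coefficients explicit.

A \emph{signed triangle} $\tau$ is a triple $i<j<l$ with signs
$\sigma_{ij},\sigma_{jl},\sigma_{li}$ of product $1$ on its directed sides $(i,j)$,
$(j,l)$, $(l,i)$. Put
\[
T_\tau=\sigma_{ij}f_i\wedge f_j+\sigma_{jl}f_j\wedge f_l+\sigma_{li}f_l\wedge f_i
=(\sigma_{ij}f_i-f_j)\wedge(f_j-\sigma_{jl}f_l).
\]
A \emph{bar} $\tau$ is a pair $(i,j)$ with $i<j$; put $T_\tau=f_i\wedge f_j$. By
Lemma \ref{Lm:Rank2}, the commutator for two roots $\alpha,\beta$ is
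$\pm(\alpha,\beta)\,\alpha\wedge\beta$. If nonzero, it is $\pm T_\tau$ for a signed
triangle or $\pm2T_\tau$ for a bar. So $P^{(2)}=\sum_\tau y_\tau T_\tau$, where the
$y_\tau$ are linear forms in disjoint sets of weights. Bars appear only for $B_n$.

Let $n=2m$, and let $\Gamma$ be a set of $m$ signed triangles and bars. Consider the
incidence graph between the $n$ vertices and the triangles of $\Gamma$. A cycle in it
passes each of its triangles along a side; call it \emph{negative} if the signs of
these sides have product $-1$. Call $\Gamma$ \emph{admissible} if every component of
the incidence graph
\begin{itemize}
\item either is a tree and contains exactly one end of a bar (ends are counted with
multiplicity),
\item or has exactly one cycle, which is negative, and contains no ends of bars.
\end{itemize}
Let $c(\Gamma)$ be the number of components of the second kind. Choose a side of each
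triangle so that these sides and the bars form a perfect matching
$(i_1,j_1),\dots,(i_m,j_m)$. Let $\varepsilon(\Gamma)$ be the sign of the permutation
$i_1,j_1,\dots,i_m,j_m$ times the product of the signs of the chosen sides.

\begin{theorem}\label{Th:B}
For admissible $\Gamma$ such a matching exists, $\varepsilon(\Gamma)$ does not depend
on it, and
\[
\Pf P^{(2)}=\sum_{\Gamma\text{ \rm admissible}}\varepsilon(\Gamma)\,2^{c(\Gamma)}
\prod_{\tau\in\Gamma}y_\tau .
\]
\end{theorem}

\begin{proof}
The coefficient of $\Gamma$ is the determinant of the $2m$ factors of the bivectors
$T_\tau$. Draw $f_i-\sigma f_j$ as an edge of sign $\sigma$, and $f_i$ as a loop. By
\cite[Lemma 3.1]{BPT}, this determinant is nonzero if and only if each component of
the drawing has exactly one cycle, which is a loop or is negative. Its absolute value
is then $2^c$, where $c$ is the number of components without a loop. Replacing a
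triangle by two of its sides changes neither the components nor the cycles and their
signs. So the coefficient is $\pm2^{c(\Gamma)}$ for admissible $\Gamma$, and $0$
otherwise.

On the other hand, expand each $T_\tau$ into sides. The coefficient becomes the sum
of the signs $\varepsilon$ over all matchings. Given a matching, direct each incidence
from the triangle to the vertex if the vertex lies on the chosen side, and the other
way otherwise. Matchings correspond to orientations with in-degree $0$ at the ends of
bars and $1$ at all other nodes. A component of the first kind has one such
orientation, and a component of the second kind has two. So $2^{c(\Gamma)}$ signs add
up to $\pm2^{c(\Gamma)}$, and they must all be equal.
\end{proof}

\begin{proposition}
For each $k\ge2$, in types $B_n$ and $D_n$ it is $\CP$-hard to decide that a family of
subspaces does not occur in $\det P^{(k)}$.
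\end{proposition}

\begin{proof}
Take a $(k+1)$-graph $\Gamma$ with $n-2$ edges on the vertices $1,\dots,n-1$. The
spaces $U_e$ of its edges contain only roots $f_i-f_j$. They lie in the space
$U=U_{\{1,\dots,n-1\}}$ of codimension $2$. Choose a set $e_0$ of $k+1$ vertices
containing $1,2,n$, and also $3$ if $k\ge3$. Let $U'$ be the image of $U_{e_0}$ under
$f_2\mapsto-f_2$. Add $U'$ twice to the family $(U_e)_{e\in\Gamma}$.

In \eqref{Eq:Berezin} the factors coming from $\Gamma$ multiply to their mixed
discriminant on $U$ times the top element of $U\oplus\bar U$. The two other factors
then matter only modulo $U$. By Lemma \ref{Lm:Full}, both can be taken to be
$\pm\pr{a,b}_\eta$, where $a=f_1+f_2$, and $b=f_3-f_n$ for $k\ge3$ or $b=f_1-f_n$ for
$k=2$. By \eqref{Eq:Contract} their product is $\pm2q(a)q(b)$, and $a,b$ are
independent modulo $U$. So the enlarged family occurs if and only if $\Gamma$ does, and
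Corollary \ref{Cr:Hard} applies.
\end{proof}

\end{document}
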